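\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.25in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Is}{I^{\#}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\tA}{\tilde{A}}
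\newcommand{\tV}{\tilde{V}}
\newcommand{\diag}{\operatorname{diag}}

\title{Hyperbolic knots detected by the A-polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The enhanced A-polynomial is known to detect the unknot and, by work of Baldwin--Sivek, infinitely many torus knots. We prove that it detects infinitely many hyperbolic knots, among them the $(-2,3,7)$ pretzel knot, and that it determines every member of a three-parameter family of hyperbolic knots up to finite ambiguity. These results follow from a classification of the knots whose enhanced A-polynomial has no zeros along the curve associated to a single non-integral surgery slope. Such knots are either torus knots, or Eudave-Mu\~noz knots whose toroidal surgery is $\SU(2)$-abelian. The proof combines instanton Floer homology, Culler--Shalen theory, and Gordon--Luecke's work on toroidal surgeries.
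\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A basic test of a knot invariant is to ask which knots it \emph{detects}, meaning that no other knot in $S^3$ has the same invariant. The question is especially natural for the A-polynomial of Cooper, Culler, Gillet, Long, and Shalen \cite{ccgls}, which is tied so closely to hyperbolic geometry. This polynomial cuts out the curve of pairs $(M,L)$ that occur as eigenvalues of a meridian and a longitude under representations
\[ \pi_1(S^3\setminus K)\to\SL(2,\C). \]
As in \cite{nz,bs-torus}, we work with the \emph{enhanced A-polynomial} $\tA_K(M,L)$, which is defined using only irreducible representations. The original polynomial is $A_K=\operatorname{lcm}(\tA_K,L-1)$.

Dunfield--Garoufalidis \cite{dg} and Boyer--Zhang \cite{bz} proved that the A-polynomial detects the unknot. Baldwin and Sivek \cite{bs-torus} showed that $\tA_K$ recognizes whether $K$ is a torus knot, and found exactly which torus knots it detects. To our knowledge, no hyperbolic knot was known to be detected by either polynomial. Our main result supplies infinitely many:

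\begin{theorem}\label{thm:main}
The enhanced A-polynomial detects the $(-2,3,7)$ pretzel knot, as well as infinitely many other hyperbolic knots.
\end{theorem}

The knots in question belong to Eudave-Mu\~noz's family $k(\ell,m,n,p)$ of hyperbolic knots \cite{em97}. Each knot $K$ in that family has a toroidal surgery of half-integral slope, and we write $r(K)$ for this slope. Let
\[ \cK=\{\,k(\ell,m,0,p) \mid 2p-1 \text{ divides } \ell\,\}. \]
This set contains $k(2,-1,0,0)$, which is the $(-2,3,7)$ pretzel knot up to mirroring. We prove the following more precise statement.

\begin{theorem}\label{thm:precise}
Let $J\in\cK$. If a knot $K\subset S^3$ satisfies $\tA_K=\tA_J$, then $K\in\cK$ and $r(K)=r(J)$. There are only finitely many such $K$.

Moreover, fix an integer $m\neq0,1$ and a real number $\epsilon>0$. Then the enhanced A-polynomial detects $k(\ell,m,0,0)$ for all but $O(X^{2/3+\epsilon})$ of the integers $2\le\ell\le X$.
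\end{theorem}

The closest earlier result is due to Ni and Zhang \cite{nz}. They proved that each $k(\ell,-1,0,0)$ with $\ell\geq2$ is detected by $\tA_K$ \emph{together with knot Floer homology}, which tells them that a competing knot is fibered and what its genus is. Theorem~\ref{thm:precise} removes knot Floer homology altogether for almost all of their knots. For the others, a single integer can take its place:

\begin{corollary}\label{cor:degree}
For every $\ell\geq2$, the knot $k(\ell,-1,0,0)$ is detected by $\tA_K$ and the degree of the Alexander polynomial.
\end{corollary}

These results come from a classification that applies to all knots. A representation of $\pi_1(S^3_{a/b}(K))$ into $\PSL(2,\C)$ gives an eigenvalue pair with $M^aL^b=\pm1$. This suggests the following condition, which depends only on $\tA_K$.

\begin{definition}\label{def:avoid}
For $r=a/b\in\Q$ in lowest terms, let
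\[ \Gamma_r=\{(M,L)\in\C^*\times\C^* \mid M^aL^b=\pm1,\ M\neq\pm1\}. \]
A knot $K$ \emph{avoids} $r$ if $\tA_K$ has no zeros on $\Gamma_r$.
\end{definition}

\begin{theorem}\label{thm:classification}
A nontrivial knot $K\subset S^3$ avoids a non-integral slope $r\in\Q$ if and only if either:
\begin{itemize}
\item $K$ is a torus knot $T_{c,d}$ and $r=cd+1/n$ for some integer $n$ with $|n|\geq2$, or
\item $K\in\cK$ and $r=r(K)$.
\end{itemize}
\end{theorem}

The theorems of \cite{bs-torus} recognize torus knots from the behavior of infinitely many surgeries. Theorem~\ref{thm:classification} recognizes them from the restriction of $\tA_K$ to one curve $\Gamma_{a/b}$ with $b\geq3$. When $b=2$, hyperbolic knots appear as well, and this is the source of our detection results.

Avoiding $r$ is not a priori the same as having no irreducible representations of $\pi_1(S^3_r(K))$. The A-polynomial ignores isolated eigenvalue pairs, and it may also vanish at \emph{holes}, which are points that come from no representation at all. Much of our work goes into controlling these two phenomena. The first is handled by the next theorem, in which the slope may also be an integer.

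\begin{theorem}\label{thm:lspace}
If $K\subset S^3$ avoids a slope $r\neq0$, then $S^3_r(K)$ is an instanton L-space. In particular, $K$ is fibered.
\end{theorem}

Our methods have two limitations. First, they say nothing about the case $\tA_K=(L-1)\tA_J$. They therefore do not prove detection by the original A-polynomial, which is also open for torus knots \cite[Question~1.5]{bs-torus}. Second, we tell the members of $\cK$ apart only by the slope $r(K)$, and there are coincidences: both $k(6,-1,0,0)$ and $k(-2,4,0,0)$ have slope $-253/2$. We leave the following open.

\begin{question}
Does $\tA_K$ detect every knot in $\cK$? Does $A_K$ detect any of them?
\end{question}

\subsection{Proof sketch}

Suppose that $K$ avoids a non-integral slope $r$. In the $\SU(2)$ character variety of the boundary torus, only finitely many points near the line of slope $r$ come from irreducible representations. We push the line off these points by a holonomy perturbation, and deduce Theorem~\ref{thm:lspace}. Perturbations of this kind were applied to surgery problems by Kronheimer--Mrowka \cite{km-su2} and Sivek--Zentner \cite{sz-pillowcase}.

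If $K$ is hyperbolic, we follow the strategy of Ni and Zhang: the surgery can be neither hyperbolic nor small Seifert fibered, so $K$ is an Eudave-Mu\~noz knot by a theorem of Gordon and Luecke \cite{gl04}. To show conversely that every knot in $\cK$ avoids its toroidal slope, we must exclude holes. We do this without knowing that these knots are small, by pushing a closed essential surface across the knot (Proposition~\ref{prop:holes}).

If $K$ is a satellite, then Theorem~\ref{thm:lspace} lets us apply Baldwin and Sivek's results on satellite L-space knots. Induction on the genus shows that the companion is a torus knot. Twisting the pattern by the cabling slope of the companion then produces an unknot, and this leads to a contradiction. With Theorem~\ref{thm:classification} in hand, detection becomes a Diophantine problem about the slopes $r(K)$.

\subsection{Organization}
In \S\ref{sec:prelim} we collect the results that we need about instanton L-spaces, the A-polynomial, and Eudave-Mu\~noz knots. We prove Theorem~\ref{thm:lspace} in \S\ref{sec:floer}. We treat hyperbolic knots in \S\ref{sec:hyperbolic} and satellite knots in \S\ref{sec:satellites}, which completes the proof of Theorem~\ref{thm:classification}. The detection results are proved in \S\ref{sec:detection}.

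\section{Preliminaries}\label{sec:prelim}

We write $E_K$ for the exterior of $K$, and $\pi_K=\pi_1(E_K)$. Slopes $r=a/b$ are in lowest terms with $b\geq1$, and $\gamma_r=\mu^a\lambda^b$. The distance between slopes is denoted $\Delta(\cdot,\cdot)$, and $X(s)$ is the Dehn filling of a manifold $X$ along $s$. A satellite $P(C)$ always has a nontrivial companion $C$, and a pattern $P$ that is neither the core of the solid torus nor contained in a ball. A manifold is \emph{$G$-abelian} if all homomorphisms from its fundamental group to $G$ have abelian image.

\subsection{Instanton L-space knots}

For a rational homology sphere $Y$, the framed instanton homology $\Is(Y)$ of \cite{km-yaft} has Euler characteristic $|H_1(Y)|$ \cite{scaduto}. We call $Y$ an \emph{instanton L-space} if the rank of $\Is(Y)$ equals $|H_1(Y)|$. In this paper, an \emph{L-space knot} is a knot with an instanton L-space surgery of finite slope, of either sign.

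\begin{theorem}[{\cite[Theorem~1.15]{bs-lspace}, \cite[Theorem~1.9]{li-ye}, \cite[Corollary~2.3]{bs-torus}}]\label{thm:known-lspace}
Suppose that $K$ has genus $g\geq1$ and that $S^3_r(K)$ is an instanton L-space for some $r\in\Q$. Then $K$ is fibered and $|r|\geq2g-1$. The symmetrized Alexander polynomial has all coefficients in $\{-1,0,1\}$, and has the form
\[ \pm\Delta_K(t)=t^g-t^{g-1}+(\text{lower order terms}). \]
\end{theorem}

\begin{theorem}[{\cite[Lemmas~2.4 and 3.3]{bs-torus}}]\label{thm:known-satellite}
Let $K=P(C)$ be an L-space knot whose pattern has winding number $w\geq0$. Then:
\begin{enumerate}
\item $w\geq1$, and the knot $P(U)$ is nontrivial;
\item if $C$ is an L-space knot, $P(U)=T_{e,f}$ with $e>f\geq2$, and $w<e$, then $f$ divides $w$.
\end{enumerate}
\end{theorem}

\subsection{The A-polynomial}

Let $\cE(K)$ be the set of $(M,L)\in\C^*\times\C^*$ for which some irreducible representation $\rho:\pi_K\to\SL(2,\C)$ has
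\[ \rho(\mu)=\diag(M,M^{-1}),\qquad \rho(\lambda)=\diag(L,L^{-1}). \]
This set is constructible, and has dimension at most one \cite{ccgls,dg}. The union $\tV(K)$ of the one-dimensional components of its closure is the zero set of $\tA_K$ in $\C^*\times\C^*$. The sets $\cE(K)$ and $\tV(K)$ differ by finitely many points, and so
\begin{equation}\label{eq:accumulation}
\tV(K)=\{\text{accumulation points of }\cE(K)\text{ in }\C^*\times\C^*\}.
\end{equation}
Multiplying representations by the nontrivial character $\pi_K\to\{\pm1\}$ shows that $\tV(K)$ is preserved by $(M,L)\mapsto(-M,L)$. Since $H^2(E_K;\Z/2\Z)=0$, each representation of $\pi_K$ into $\PSL(2,\C)$ has exactly two lifts to $\SL(2,\C)$.

\begin{example}\label{ex:torus}
For a nontrivial torus knot, $\tV(T_{c,d})$ contains the curve $M^{cd}L=-1$ and is contained in $M^{cd}L=\pm1$; see \cite[\S2]{nz}. On these curves $M^aL^b=\pm M^{a-bcd}$. Hence $T_{c,d}$ avoids $a/b$ if and only if $|a-bcd|=1$.
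\end{example}

We will use Thurston's dimension bound \cite[Proposition~3.2.1]{cs}: the character of an irreducible representation of $\pi_K$ is never isolated in the character variety. (Its hypothesis holds because $\mu$ normally generates $\pi_K$, and so cannot be sent to $\pm1$.) Call a representation \emph{locally rigid} if all nearby representations are conjugate to it.

\begin{lemma}\label{lem:rigid}
Let $\bar\rho:\pi_1(S^3_r(K))\to\PSL(2,\C)$ be irreducible and locally rigid, and suppose that $\bar\rho(\mu)$ is not parabolic. Then $K$ does not avoid $r$.
\end{lemma}

\begin{proof}
Lift $\bar\rho$ to $\rho:\pi_K\to\SL(2,\C)$. Then $\rho(\mu)$ is neither central nor parabolic, and $\rho(\gamma_r)=\pm1$, so $\rho$ has an eigenvalue pair $z\in\Gamma_r$. By Thurston's bound there are irreducible representations $\rho_n\to\rho$ with pairwise distinct characters. For large $n$ they have eigenvalue pairs $z_n\in\cE(K)$, with $z_n\to z$.

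Suppose that $z_n=z$ for infinitely many $n$. For these $n$ we have $\rho_n(\gamma_r)=\pm1$, so $\rho_n$ induces a representation of $\pi_1(S^3_r(K))$ into $\PSL(2,\C)$. When $n$ is large, this representation is conjugate to $\bar\rho$. That leaves only two possible characters for $\rho_n$, a contradiction. Thus $z\in\tV(K)$ by \eqref{eq:accumulation}.
\end{proof}

\subsection{Eudave-Mu\~noz knots}

The knots $k(\ell,m,n,p)$ are defined for integer parameters with $np=0$, apart from some small values, and they are all hyperbolic. When $n=0$, the allowed values are those with $|\ell|\geq2$, $m\neq0,1$, and $(\ell,m,p)\neq(-2,-1,0),(2,2,1)$. The facts below are due to Eudave-Mu\~noz \cite{em97,em02} and Gordon--Luecke \cite{gl04}; see also \cite{nz} and \cite[\S3]{sz-obstructions}.

\begin{theorem}\label{thm:gl}
Let $K$ be a hyperbolic knot and $r$ a non-integral slope. Then $Y=S^3_r(K)$ contains an incompressible torus if and only if $K$ is an Eudave-Mu\~noz knot and $r$ is the half-integer $r(K)$. In that case
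\[ Y=X_1\cup_TX_2, \]
where each $X_i$ is Seifert fibered over the disk with two singular fibers, one singular fiber of $X_2$ has order $2$, and the regular fibers of $X_1$ and $X_2$ meet once on $T$.
\end{theorem}

For $K=k(\ell,m,0,p)$, the slope is
\begin{equation}\label{eq:slope}
r(K)=\ell(2m-1)(1-\ell m)+p(2\ell m-\ell-1)^2-\tfrac12 .
\end{equation}
The parametrization has some redundancy \cite[Proposition~1.4]{em97}. In particular,
\begin{equation}\label{eq:identities}
k(\ell,-1,0,0)=k(-\ell-1,-1,0,0)\quad\text{and}\quad k(2,-1,0,0)=k(2,2,0,0).
\end{equation}
The set $\cK$ is closed under mirroring, so it also contains the knots $k(\ell,m,1,0)$, which are the mirrors of the knots $k(-\ell,-m,0,0)$. It is characterized as follows by work of Ni--Zhang \cite{nz} and Sivek--Zentner.

\begin{theorem}[{\cite[Theorem~3.1]{sz-obstructions}}]\label{thm:sz}
If $K$ is an Eudave-Mu\~noz knot, then $S^3_{r(K)}(K)$ is $\SU(2)$-abelian if and only if $K\in\cK$.
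\end{theorem}

\section{L-space surgeries: the proof of Theorem~\ref{thm:lspace}}\label{sec:floer}

Throughout this section $K$ avoids $r=a/b\neq0$, and $Y=S^3_r(K)$. Baldwin and Sivek showed in \cite[\S4]{bs-stein} that $Y$ is an instanton L-space provided that all of its $\SU(2)$ representations are abelian and nondegenerate. Our hypothesis does not obviously give either condition, but we will arrange both after a perturbation.

Choose $\delta=\mu^{a'}\lambda^{b'}$ so that $\gamma_r$ and $\delta$ form a basis of the peripheral subgroup. On the torus $|M|=|L|=1$ we use coordinates $x,y\in\R/2\pi\Z$ defined by
\[ e^{ix}=M^{a'}L^{b'},\qquad e^{iy}=M^aL^b. \]
Let $B$ be the subset of this torus consisting of the eigenvalue pairs of all nonabelian representations $\pi_K\to\SU(2)$, together with the points $(M,1)$ such that $\Delta_K(M^2)=0$.

\begin{lemma}\label{lem:f}
There is a smooth, odd, $2\pi$-periodic function $f:\R\to\R$ such that:
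\begin{enumerate}
\item $f$ vanishes near $\pi\Z$,
\item $|a'f'(x)|<|a|$ for all $x$, and
\item the curve $y=-f(x)$ is disjoint from $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a nonabelian $\SU(2)$ representation, $M$ is bounded away from $\pm1$ by \cite[Proposition~2.1]{sz-pillowcase}. Since $\Delta_K(1)\neq0$, the same is true on all of $B$. An accumulation point of $B$ on the circle $y=0$ would therefore lie in $\tV(K)\cap\Gamma_r$, by \eqref{eq:accumulation}, and this set is empty. By compactness, some neighborhood of the circle meets $B$ in only finitely many points, all of which lie on the circle itself. These points have $M\neq\pm1$, and hence $x\notin\pi\Z$. Choose an odd periodic function that satisfies (1) and is nonzero at their $x$-coordinates. We take $f$ to be a sufficiently small positive multiple of it.
\end{proof}

The group $\Is(Y)$ is the Floer homology of the Chern--Simons functional on a bundle over $Y\#T^3$. The $T^3$ summand carries a unique flat connection up to the relevant gauge group, and its twisted cohomology vanishes. The unperturbed critical set is therefore $\operatorname{Hom}(\pi_1(Y),\SU(2))$ \cite[\S4]{km-yaft}.

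Write $Y=E_K\cup N$, where $N=S^1\times D^2$ has meridian $\gamma_r$ and longitude $\delta$, and form the connected sum away from $N$. Let $\nu$ be a $2$-form of integral $1$ supported in the interior of $D^2$, and let $\phi$ be the class function on $\SU(2)$ with $\frac{d}{dx}\phi(\diag(e^{ix},e^{-ix}))=f(x)$ and $\phi(1)=0$. We add to the Chern--Simons functional the holonomy perturbation
\[ \Phi(A)=\int_{D^2}\phi\big(\operatorname{Hol}_{S^1\times\{z\}}(A)\big)\,\nu(z), \]
with the usual normalization. This does not change the Floer homology.

The perturbed critical points are described in \cite{bd} and \cite[\S2]{km-su2}. They are flat outside $N$. On $N$ they are abelian, their curvature is a multiple of $\nu$, and their holonomies around all of the circles $S^1\times\{z\}$ are conjugate. The critical set is identified with
\[ R_f=\{\rho:\pi_K\to\SU(2)\mid \rho\text{ has an eigenvalue pair satisfying }y=-f(x)\}. \]

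\begin{lemma}\label{lem:critical}
The set $R_f$ is a disjoint union of points and $2$-spheres, and $H_*(R_f)$ has total rank $|a|$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:f}(3), every $\rho\in R_f$ is abelian. It is thus conjugate to a diagonal representation with $M=e^{i\theta}$ and $L=1$, where
\[ a\theta+f(a'\theta)\equiv0\pmod{2\pi}. \]
By Lemma~\ref{lem:f}(2), the left side defines a covering map of the circle of degree $a$, so there are $|a|$ solutions. Each solution $\theta\in\pi\Z$ gives a single central representation. The others come in pairs $\pm\theta$, and each pair gives one conjugacy class, which is a $2$-sphere.
\end{proof}

\begin{lemma}\label{lem:bott}
The perturbed functional is Morse--Bott.
\end{lemma}

\begin{proof}
Let $A$ be the perturbed flat connection on $Y$ corresponding to $\rho\in R_f$. The linearized equation for an $\mathfrak{su}(2)$-valued $1$-form $\eta$ has the form
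\begin{equation}\label{eq:linear}
d_A\eta=\cH(\eta).
\end{equation}
Here $\cH(\eta)$ is supported in the interior of $N$, and its value along $S^1\times\{z\}$ depends linearly on the pullback of $\eta$ to that circle. Forms $d_A\xi$ solve \eqref{eq:linear} by gauge invariance, and we let $H^1_\Phi$ be the space of solutions modulo such forms. Apply the Mayer--Vietoris sequence along the connected sum sphere. It shows that the kernel of the Hessian on $Y\#T^3$ is an extension of $H^1_\Phi$ by the tangent space to the conjugacy class of $\rho$. So we must prove that $H^1_\Phi=0$.

If $\rho$ is central, then $\cH=0$ by Lemma~\ref{lem:f}(1), and $H^1_\Phi=H^1(Y;\R^3)=0$. Suppose then that $\rho$ is not central. We have $x\notin\pi\Z$, since otherwise $y=-f(x)=0$ and the peripheral subgroup would be sent to $\pm1$. The adjoint bundle splits as $\R\oplus\C$. Equation \eqref{eq:linear} respects this splitting, because it is invariant under the stabilizer of $A$.

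Let $\eta$ be a solution with values in $\R$. The equation reads
\[ d\eta=-f'(x)\Big(\oint_{S^1\times\{z\}}\eta\Big)\nu . \]
It implies that the integral is independent of $z$. If $u\in H^1(E_K;\R)$ is the class of $\eta$, then Stokes' theorem gives $u(\gamma_r)=-f'(x)u(\delta)$, or equivalently $(a+a'f'(x))u(\mu)=0$. Thus $u=0$ by Lemma~\ref{lem:f}(2). It follows that $\eta$ is closed, and hence exact.

Now let $\eta$ be a solution with values in $\C$. This line bundle has holonomy $e^{2ix}\neq1$ around each circle $S^1\times\{z\}$, so the covariant derivative along each circle is invertible. After subtracting some $d_A\xi$, we may therefore assume that $\eta$ pulls back to zero on all of these circles. Then $\cH(\eta)=0$, and so $d_A\eta=0$. This says that the other two components of $\eta|_N$ are parallel along the circles, so they vanish too. On $E_K$, the form $\eta$ represents a class in the first cohomology with coefficients twisted by $\mu\mapsto M^2$. That group is zero, because $M^2\neq1$ and $\Delta_K(M^2)\neq0$ by Lemma~\ref{lem:f}(3). Hence $\eta=d_A\xi$ on $E_K$ for some $\xi$. The section $\xi$ is parallel along $\partial E_K$, so it vanishes there, and extending it by zero gives $\eta=d_A\xi$ on $Y$.
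\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lspace}]
By Lemmas~\ref{lem:critical} and \ref{lem:bott}, the usual Morse--Bott inequality (compare \cite[\S4]{bs-stein}) gives
\[ \operatorname{rank}\Is(Y)\le\operatorname{rank}H_*(R_f)=|a|. \]
Indeed, a further small holonomy perturbation, restricting to a Morse function with two critical points on each sphere, leaves exactly $|a|$ nondegenerate critical points. The Euler characteristic gives the opposite inequality, so $Y$ is an instanton L-space. Fiberedness follows from Theorem~\ref{thm:known-lspace}.
\end{proof}

\section{Hyperbolic knots}\label{sec:hyperbolic}

In this section we prove the hyperbolic case of Theorem~\ref{thm:classification}. We begin with a standard fact about triangle groups.

\begin{lemma}\label{lem:triangle}
Let $G=\langle x,y\mid x^{n_1},y^{n_2},(xy)^{n_3}\rangle$ with $n_1,n_2,n_3\geq2$. Then $G$ has finitely many conjugacy classes of irreducible representations into $\PSL(2,\C)$. One of them has image in $\SO(3)$ and sends $x$, $y$, and $xy$ to nontrivial rotations.
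\end{lemma}

\begin{proof}
An irreducible pair of matrices $x,y\in\SL(2,\C)$ is determined up to conjugacy by the traces of $x$, $y$, and $xy$. This gives the finiteness. The angles $\pi\lfloor n_i/2\rfloor/n_i$ lie in $[\pi/3,\pi/2]$, so they are the angles of a spherical triangle unless every $n_i$ is $3$. In that case we use the angles $\pi/3,\pi/3,2\pi/3$ instead. The rotations about the vertices through twice these angles define the desired representation. It is irreducible because their axes are distinct.
\end{proof}

\subsection{The toroidal surgeries}

Let $K$ be an Eudave-Mu\~noz knot, and let $Y=X_1\cup_TX_2$ be its toroidal surgery as in Theorem~\ref{thm:gl}. The order of $H_1(Y)$ is odd, so representations of $\pi_1(Y)$ into $\PSL(2,\C)$ or $\SO(3)$ lift to $\SL(2,\C)$ or $\SU(2)$ respectively.

Write $G_i=\pi_1(X_i)$, and let $h_i$ and $\lambda_i$ be the regular fiber and the rational longitude of $X_i$. The fibers $h_1,h_2$ form a basis of $\pi_1(T)$. For $\{i,j\}=\{1,2\}$ we therefore have
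\[ G_i/\langle h_i\rangle\cong\Z/\alpha_i\Z*\Z/\beta_i\Z, \]
with $h_j$ mapping to the product of the generators. We take $\alpha_2=2$. The quotient of $G_i$ by the normal closure of $\pi_1(T)$ is cyclic of order $\gcd(\alpha_i,\beta_i)$, and it is also a quotient of $\pi_1(Y)$. It follows that $\beta_2$ is odd, and that $\pi_1(T)$ normally generates $G_2$.

\begin{lemma}\label{lem:surfaces}
The sets of slopes $\{h_1,\lambda_1\}$ and $\{h_2,\lambda_2\}$ are disjoint. Every closed, connected, incompressible surface in $Y$ is isotopic to $T$.
\end{lemma}

\begin{proof}
Since $\beta_2$ is odd, we have $H_1(X_2)\cong\Z$ and $\Delta(h_2,\lambda_2)=2\beta_2$. As $\Delta(h_2,h_1)=1$, this shows that $h_1$ is neither $h_2$ nor $\lambda_2$. The order of $H_1(Y)\cong H_1(X_1(\lambda_2))$ is finite and odd, and it is a multiple of $\Delta(\lambda_1,\lambda_2)$. So $\lambda_1$ is neither $\lambda_2$ nor $h_2$.

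An incompressible surface that cannot be isotoped off $T$ can be made to meet each $X_i$ in an essential surface. An essential surface in $X_i$ is vertical or horizontal, so it has boundary slope $h_i$ or $\lambda_i$, and the slopes on the two sides cannot match. Finally, every closed incompressible surface in $X_i$ is boundary parallel.
\end{proof}

For $\{i,j\}=\{1,2\}$, the group $H_1(X_j(h_i))$ is finite by Lemma~\ref{lem:surfaces}. Let $c_i$ be the order of $h_j$ in this group.

\begin{lemma}\label{lem:dichotomy}
If $c_1=c_2=1$, then $Y$ is $\SL(2,\C)$-abelian. Otherwise, $\pi_1(Y)$ has an irreducible, locally rigid representation into $\PSL(2,\C)$ with image in $\SO(3)$. In particular, $c_1=c_2=1$ if and only if $K\in\cK$.
\end{lemma}

\begin{proof}
Let $\rho:\pi_1(Y)\to\SL(2,\C)$ be nonabelian. If $\rho$ sent $\pi_1(T)$ into $\{\pm1\}$, then $\rho(G_2)$ would be central and $\rho(G_1)$ would be cyclic modulo the center, so $\rho$ would be abelian. Hence some $\rho(h_j)$ is not central. Its centralizer is abelian and contains $\rho(G_j)$. If $\rho(G_i)$ were abelian, it would lie in the same centralizer. So $\rho(G_i)$ is nonabelian, which forces $\rho(h_i)=\pm1$. Modulo $\pm1$, the restriction $\rho|_{G_j}$ thus factors through $H_1(X_j(h_i))$. We conclude that $\rho(h_j)^{c_i}=\pm1$, and so $c_i\geq2$.

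Suppose conversely that $c_i\geq2$. Apply Lemma~\ref{lem:triangle} to the triangle group $G_i/\langle\!\langle h_i,h_j^{c_i}\rangle\!\rangle$. We get an irreducible representation $G_i\to\SO(3)$ that kills $h_i$ and sends $h_j$ to a nontrivial rotation of order dividing $c_i$. This value on $h_j$ extends to a homomorphism from $H_1(X_j(h_i))$ to the circle of rotations with the same axis. Together these define $\bar\rho:\pi_1(Y)\to\SO(3)$.

A representation near $\bar\rho$ is still irreducible on $G_i$ and nontrivial on $h_j$. By the first paragraph, it factors through the same triangle group on $G_i$. On $G_j$, it factors through a homomorphism from the finite group $H_1(X_j(h_i))$ to the one-parameter torus containing the image of $h_j$. There are finitely many such representations up to conjugacy, so $\bar\rho$ is locally rigid.

The last assertion follows from Theorem~\ref{thm:sz}, since $\bar\rho$ lifts to a nonabelian $\SU(2)$ representation.
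\end{proof}

\subsection{Holes}

The next proposition rules out holes on $\Gamma_r$. It is in the spirit of \cite[Proposition~1.6.1]{cgls}, but that result assumes that $r$ is not a boundary slope, and this fails for the slopes $r(K)$. We use two facts about an incompressible surface $F$ of genus at least $2$ in the boundary of an irreducible manifold $N$, where $N$ also has a torus boundary component $T_0$:
\begin{itemize}
\item[(a)] If $F$ compresses in two fillings of $T_0$ at distance at least $2$, then an incompressible annulus joins $F$ to $T_0$ \cite[Theorem~1]{wu}.
\item[(b)] If such an annulus has slope $s$ on $T_0$, and $F$ compresses in $N(s')$, then $\Delta(s,s')\le1$ \cite[Theorem~2.4.3]{cgls}.
\end{itemize}

\begin{proposition}\label{prop:holes}
Let $K$ be hyperbolic and $r$ non-integral, and suppose that $S^3_r(K)$ contains no closed incompressible surface of genus at least $2$. If $K$ does not avoid $r$, then there is a nonabelian representation $\pi_K\to\SL(2,\C)$ sending $\gamma_r$ to $\pm1$.
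\end{proposition}

\begin{proof}
Let $z\in\tV(K)\cap\Gamma_r$. Choose an irreducible algebraic curve $D$ of irreducible representations, all diagonal on the peripheral subgroup $\Pi\subset\pi_K$, that maps dominantly to a component of $\tV(K)$ through $z$. Some point of the smooth projective model of $D$ maps to $z$. Let $\cO\subset\C(D)$ be its valuation ring, with uniformizer $t$. The tautological representation
\[ \rho:\pi_K\to\SL(2,\C(D)) \]
is irreducible. It is diagonal on $\Pi$, with eigenvalues $M,L\in\cO^*$ whose residues are the coordinates of $z$.

Through $\rho$, the group $\pi_K$ acts on the Bruhat--Tits tree $\cT$ of this valuation. The subgroup $\Pi$ fixes pointwise the line $\Lambda$ formed by the lattices $\cO e_1\oplus t^k\cO e_2$. Suppose that $\sigma\in\Pi$ has residual eigenvalue different from $\pm1$. Then $\sigma$ fixes only two points in the link of each vertex of $\Lambda$, so its fixed subtree is exactly $\Lambda$. This applies in particular to $\mu$.

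\medskip\noindent
\underline{Case 1}: $\pi_K$ fixes a vertex of $\cT$.

We argue as in Ribet's lemma \cite{ribet}. The fixed subtree of $\pi_K$ lies in $\Lambda$. It contains no ray, since otherwise $\rho$ would preserve a coordinate axis. Reduce $\rho$ modulo $t$ using the lattice at an endpoint of this subtree. In the resulting representation into $\SL(2,\C)$, the element $\mu$ is diagonal and not central, and one of its eigenlines is not invariant. This representation is therefore nonabelian, and it sends $\gamma_r$ to $\pm1$.

\medskip\noindent
\underline{Case 2}: $\pi_K$ fixes no vertex of $\cT$.

We will reach a contradiction. Let $\tilde E$ be the universal cover of $E_K$. By a \emph{dual surface} we mean a closed surface $S$ in the interior of $E_K$, with preimage $\tilde S$, together with an equivariant labelling of the components of $\tilde E\setminus\tilde S$ by vertices of $\cT$. We require the labels on the two sides of each component of $\tilde S$ to span an edge. The stabilizer of that component then fixes this edge.

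Since $\Pi$ fixes a vertex, there is an equivariant map $\tilde E\to\cT$ that sends each boundary component to a vertex. After making it transverse to the midpoints of the edges, their preimages give a dual surface. Every dual surface is nonempty, because $\pi_K$ fixes no vertex. As in \cite[\S2]{cs}, compressing a dual surface, or discarding a sphere or a boundary parallel torus, gives another dual surface. Each of these moves decreases the complexity $\sum_F3^{g(F)}$, where the sum is over the components. So in a dual surface of least complexity, every component is incompressible, and has genus at least $2$ because $K$ is hyperbolic. Let $S$ be such a surface.

Each component $F$ of $S$ separates $E_K$, and we let $N_F$ be the side containing $\partial E_K$. Now $F$ compresses in both $S^3$ and $S^3_r(K)$, and it must do so in $N_F(\infty)$ and $N_F(r)$. As $\Delta(\infty,r)\geq2$, fact (a) gives an incompressible annulus from $F$ to $\partial E_K$. We may assume that it meets $S$ only in circles that are essential in the annulus. Let $A$ be the subannulus between $\partial E_K$ and the first such circle, and rename $F$ to be the component of $S$ containing that circle.

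Let $\sigma\in\Pi$ represent the slope $s$ of $A$. By fact (b), $s$ has distance at most $1$ from both $\infty$ and $r$. Since $\Delta(\infty,r)\geq2$, both distances equal $1$. Thus $\sigma$ and $\gamma_r$ generate $\Pi$. The residual eigenvalue of $\gamma_r$ is $\pm1$ and that of $\mu$ is not, so that of $\sigma$ is not $\pm1$. Hence $\sigma$ has fixed subtree $\Lambda$.

Let $R$ be a regular neighborhood of $F\cup A\cup\partial E_K$ in $N_F$, disjoint from $S\setminus F$. Its boundary consists of $F$, the torus $\partial E_K$, and a third surface $F'\cong F$. Let $\tilde R$ be the lift of $R$ containing the boundary plane stabilized by $\Pi$. Choose a lift of $A$ starting on that plane, let $\tilde F$ be the lift of $F$ on which it ends, and let $e$ be the edge associated to $\tilde F$. Then $\sigma$ stabilizes $\tilde F$, so it fixes $e$. It follows that $e\subset\Lambda$, and so all of $\Pi$ fixes $e$. The stabilizer of $\tilde R$ is generated by $\Pi$ and the stabilizer of $\tilde F$, so it also fixes $e$. We can therefore equivariantly change the label of $\tilde R$ to the other endpoint of $e$. This makes $(S\setminus F)\cup F'$ into a dual surface. It has the same complexity as $S$, so $F'$ is incompressible in $E_K$.

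Since $\Delta(s,\infty)=1$, the filling $R(\infty)$ is a product $F\times[0,1]$ with boundary $F\cup F'$. So the side of $F'$ in $S^3$ that contains $K$ is the closure of $E_K\setminus N_F$ with a collar attached, and $F'$ is incompressible there. The other side of $F'$ lies in $E_K$, so $F'$ is incompressible there too. But $S^3$ contains no closed incompressible surface of positive genus.
\end{proof}

\subsection{The classification for hyperbolic knots}

\begin{proposition}\label{prop:hyperbolic}
A hyperbolic knot $K$ avoids a non-integral slope $r$ if and only if $K\in\cK$ and $r=r(K)$.
\end{proposition}

\begin{proof}
Let $Y=S^3_r(K)$, and suppose that $K$ avoids $r$. Since $r$ is not an integer, $Y$ is irreducible \cite{gl87} and $\pi_1(Y)$ is not cyclic \cite{cgls}. By geometrization, $Y$ is hyperbolic, or Seifert fibered over $S^2$ with three singular fibers, or toroidal.

If $Y$ is hyperbolic, then its holonomy representation is irreducible and locally rigid, and has no parabolics in its image. This contradicts Lemma~\ref{lem:rigid}.

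In the Seifert fibered case, Lemma~\ref{lem:triangle} gives an irreducible representation $\bar\rho:\pi_1(Y)\to\SO(3)$ that kills the regular fiber $h$. The element $h$ is central, and a nontrivial element centralizing an irreducible subgroup of $\PSL(2,\C)$ has order $2$. So all representations near $\bar\rho$ kill $h$, and $\bar\rho$ is locally rigid by Lemma~\ref{lem:triangle}. This again contradicts Lemma~\ref{lem:rigid}.

Thus $Y$ is toroidal, and Theorem~\ref{thm:gl} says that $K$ is an Eudave-Mu\~noz knot with $r=r(K)$. Lemmas~\ref{lem:rigid} and \ref{lem:dichotomy} now show that $c_1=c_2=1$, and hence that $K\in\cK$.

Suppose conversely that $K\in\cK$ does not avoid $r=r(K)$. By Lemma~\ref{lem:surfaces} and Proposition~\ref{prop:holes}, there is a nonabelian $\rho:\pi_K\to\SL(2,\C)$ with $\rho(\gamma_r)=\pm1$. The numerator of $r$ is odd, so after multiplying by a sign character we have $\rho(\gamma_r)=1$. But $Y$ is $\SL(2,\C)$-abelian by Lemma~\ref{lem:dichotomy}.
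\end{proof}

\section{Satellite knots: the proof of Theorem~\ref{thm:classification}}\label{sec:satellites}

We now show that a satellite knot avoids no non-integral slope. For $K=P(C)$ with winding number $w\geq0$, write $E_K=V\cup E_C$, where $V$ is the exterior of the pattern in the solid torus. The group $H_1(V)$ is freely generated by $\mu_K$ and $\lambda_C$, and
\begin{equation}\label{eq:homology}
[\mu_C]=w[\mu_K],\qquad[\lambda_K]=w[\lambda_C].
\end{equation}
The two constructions of representations in the next lemma are standard; see \cite[\S2]{nz}.

\begin{lemma}\label{lem:inherit}
Suppose that $K=P(C)$ avoids $r=a/b$, and that $w\geq1$. Then:
\begin{enumerate}
\item $P(U)$ avoids $r$,
\item $C$ avoids $r/w^2$, and
\item if $C$ is a torus knot or a hyperbolic knot, then $\gcd(a,w)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Pinching $E_C$ to a solid torus gives a surjection $\pi_K\to\pi_{P(U)}$ that preserves the meridian and longitude. So $\tV(P(U))\subset\tV(K)$, which proves (1).

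By \eqref{eq:homology}, a representation of $\pi_C$ that is diagonal on the boundary extends diagonally over $V$, and we may send $\mu_K$ to any diagonal $w$th root of the image of $\mu_C$. Using \eqref{eq:accumulation}, we deduce that
\begin{equation}\label{eq:extend}
(M^w,L_C)\in\tV(C)\quad\Longrightarrow\quad(M,L_C^w)\in\tV(K).
\end{equation}

For (2), write $a=da'$ and $bw^2=db'$ with $\gcd(a',b')=1$, and suppose that $(M_C,L_C)\in\tV(C)\cap\Gamma_{a'/b'}$. Then $(M_C^2,L_C^2)=(s^{b'},s^{-a'})$ for some $s\in\C^*$. Choose $\zeta$ with $\zeta^d=s$, and then $M$ with $M^2=\zeta^{bw}$. We have $M^w=\pm M_C$, so $M\neq\pm1$, and $(M,L)\in\tV(K)$ for $L=L_C^w$ by \eqref{eq:extend}. But $L^2=\zeta^{-aw}$, so $M^{2a}L^{2b}=1$. Thus $(M,L)\in\Gamma_r$, a contradiction.

In case (3), $\tV(C)$ contains the points $(\pm1,L_C)$ for some $L_C\in\{\pm1\}$. For torus knots this follows from Example~\ref{ex:torus}. For hyperbolic knots, such a point is the limit of the eigenvalue pairs of Thurston's deformations of the holonomy representation. If $e=\gcd(a,w)\geq2$ and $M$ is a primitive $2e$th root of unity, then $(M,L_C^w)$ lies in $\tV(K)\cap\Gamma_r$ by \eqref{eq:extend}.
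\end{proof}

When the companion is a torus knot, there is a third source of representations. Schilder \cite{schilder} used the same idea to compute A-polynomials of satellites of graph knots.

\begin{lemma}\label{lem:twist}
Let $K=P(C)$ with $C=T_{c,d}$, and let $h=\mu_C^{cd}\lambda_C$ be the Seifert fiber of $E_C$. Then $V(h)$ is the exterior of a knot $K'\subset S^3$, and the slope $r$ for $K$ is the slope $r-cdw^2$ for $K'$. If $K$ avoids $r$, then $K'$ avoids $r-cdw^2$.
\end{lemma}

\begin{proof}
The curve $h$ meets $\mu_C$ once, so $V(h)$ is a knot exterior in $S^3$ with meridian $\mu_K$. By \eqref{eq:homology}, its longitude is $\mu_K^{cdw^2}\lambda_K$. This proves the first assertion.

We have $\pi_C/\langle h\rangle\cong\Z/c\Z*\Z/d\Z$, with $\mu_C$ the product of the two generators. Every $g\in\PSL(2,\C)$ is the image of $\mu_C$ under some representation of this group. For $g=1$ we use the trivial representation. Otherwise we send the generators to
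\[ \begin{pmatrix}e^{\pi i/c}&1\\0&e^{-\pi i/c}\end{pmatrix}\quad\text{and}\quad\begin{pmatrix}e^{\pi i/d}&0\\s&e^{-\pi i/d}\end{pmatrix}. \]
Their product is never central, and its trace takes every value as $s$ varies, so it is conjugate to a lift of $g$ for some $s$.

Now take an irreducible representation of $\pi_{K'}$ with eigenvalue pair $(M',L')$. It gives a representation $\pi_1(V)\to\PSL(2,\C)$ that kills $h$, and we have just seen that this extends over $E_C$. Lifting the extension gives an irreducible representation of $\pi_K$ with eigenvalue pair
\[ (M,L)=\big(\pm M',\ \pm L'(M')^{-cdw^2}\big). \]
By \eqref{eq:accumulation}, each point of $\tV(K')$ gives a point of $\tV(K)$ by the same formula. Since $M^aL^b=\pm(M')^{a-bcdw^2}(L')^b$, points of $\Gamma_{r-cdw^2}$ are sent to points of $\Gamma_r$.
\end{proof}

We also need a surgery obstruction. Closely related results were proved by Sivek and Zentner in \cite{sz-obstructions}.

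\begin{lemma}\label{lem:obstruction}
If $K\in\cK$, then $Y=S^3_{r(K)}(K)$ is not obtained by surgery on any knot in $S^3$ along a slope with denominator at least $3$.
\end{lemma}

\begin{proof}
Suppose that $Y=S^3_s(J)$, where $s$ has denominator at least $3$. By Theorem~\ref{thm:gl} and \cite{moser}, such a surgery on a hyperbolic knot, a torus knot, or the unknot is never toroidal. So $J$ is a satellite, and we may choose a companion $C$ that is not itself a satellite. Write $Y=E_C\cup W$, where $W$ is the result of $s$-surgery on $J$ in the solid torus $\nu(C)$. As $s$ is not an integer, $W$ is irreducible \cite{scharlemann}.

If $\partial W$ compresses, then $W$ is a solid torus. In that case $J$ has winding number $w\neq0$ \cite{gabai}, and $Y=S^3_{s/w^2}(C)$ \cite{gordon}. This slope also has denominator at least $3$, which is impossible since $C$ is not a satellite.

So $\partial W$ is incompressible in $Y$. By Lemma~\ref{lem:surfaces}, we may assume that $W=X_i$ and $E_C=X_j$, where $\{i,j\}=\{1,2\}$. Then $C$ is a nontrivial torus knot $T_{c,d}$, and $h_j$ has slope $cd$. The group $H_1(E_C(h_i))$ is generated by $h_j$ and has order $\Delta(h_i,0)$. Hence $\Delta(h_i,0)=c_i=1$ by Lemma~\ref{lem:dichotomy}. We also have $\Delta(h_i,cd)=1$, and since $|cd|\geq6$ it follows that $h_i=\mu_C$.

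Filling $\nu(C)$ along $\mu_C$ gives $S^1\times S^2$. Let $Q$ be the exterior of $J$ in this manifold. Then $Q(\infty)=S^1\times S^2$, while $Q(s)=W(h_i)$ is a connected sum of two nontrivial lens spaces. If $Q$ were reducible, it would have an $S^1\times S^2$ summand, and so would $Q(s)$. Thus $Q$ is irreducible, and has two reducible fillings at distance at least $3$. This contradicts the theorem of Gordon and Luecke \cite{gl96} that such fillings have distance $1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:classification}]
Example~\ref{ex:torus} and Proposition~\ref{prop:hyperbolic} prove the theorem for torus knots and hyperbolic knots. Suppose for a contradiction that some satellite knot avoids a non-integral slope. Let $K=P(C)$ be one of least genus, and let $r=a/b$ be a slope that it avoids, with $b\geq2$.

By Theorem~\ref{thm:lspace}, $K$ is an L-space knot. So $w\geq1$ and $P(U)$ is nontrivial, by Theorem~\ref{thm:known-satellite}(1). The knots $P(U)$ and $C$ avoid the non-integral slopes $r$ and $r/w^2$ by Lemma~\ref{lem:inherit}, so they are L-space knots as well. Schubert's inequality $g(K)\geq g(P(U))+wg(C)$ shows that both have smaller genus than $K$. Hence neither is a satellite, and the theorem holds for both of them.

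We have $\Delta_K(t)=\Delta_{P(U)}(t)\Delta_C(t^w)$. If $w=1$, then Theorem~\ref{thm:known-lspace} for the two factors shows that the second coefficient of $\Delta_K$ is $\pm2$, and this violates the same theorem for $K$. So $w\geq2$. By Lemma~\ref{lem:inherit}(3), the slope $r/w^2$ has denominator $bw^2\geq8$. Thus $C$ is a torus knot $T_{c,d}$, and
\begin{equation}\label{eq:companion}
|a-bcdw^2|=1.
\end{equation}
There are two possibilities for $P(U)$.

\medskip\noindent
\underline{Case 1}: $P(U)\in\cK$ and $r=r(P(U))$.

By \eqref{eq:companion}, the knot $K'$ of Lemma~\ref{lem:twist} avoids one of the slopes $\pm1/b$. These have absolute value less than $1$, so $K'$ is the unknot by Theorems~\ref{thm:lspace} and \ref{thm:known-lspace}. Filling $V$ along both $r$ and $h$ therefore gives $S^3$. In other words, $V(r)$ is the exterior of a knot in $S^3$ with meridian $h$. Filling $V(r)$ along $\lambda_C$ instead gives $S^3_r(P(U))$. Since $\Delta(h,\lambda_C)=|cd|\geq6$, this contradicts Lemma~\ref{lem:obstruction}.

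\medskip\noindent
\underline{Case 2}: $P(U)=T_{e,f}$ and $|a-bef|=1$.

After mirroring, we may assume that $e>f\geq2$. Comparing with \eqref{eq:companion} and using $b\geq2$, we find that
\[ |ef-cdw^2|\le1. \]
Then $cd$ is positive, and $6w^2\le ef+1\le e^2$. So $w<e$, and Theorem~\ref{thm:known-satellite}(2) says that $f$ divides $w$. Now $ef-cdw^2$ is a multiple of $f$ of absolute value at most $1$, so it is zero. Thus $f^2$ divides $ef$, which is impossible because $e$ and $f$ are coprime.
\end{proof}

\section{Detection: the proofs of Theorems~\ref{thm:main} and \ref{thm:precise}}\label{sec:detection}

It remains to study how well the slope $r(K)$ determines a knot $K=k(\ell,m,0,p)$ in $\cK$. Set $u=2m-1$ and $v=1-2p$. These integers are odd, and they satisfy $|\ell|\geq2$, $|u|\geq3$, and $v\mid\ell$. Equation \eqref{eq:slope} becomes
\begin{equation}\label{eq:N}
-2r(K)=N(\ell,u,v):=v(\ell u-1)^2+\ell^2u.
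\end{equation}
We have $(\ell u-1)^2\geq\frac{25}{36}\ell^2u^2$ and $\ell^2|u|\le\frac13\ell^2u^2$. So $N(\ell,u,v)$ has the same sign as $v$, and
\begin{equation}\label{eq:size}
|N(\ell,u,v)|\geq\tfrac13|v|\ell^2u^2.
\end{equation}

We will use a classical bound for integer points on conics \cite[Lemma~3.5]{vw}. If $A,B,C$ are nonzero integers, then the number of integer solutions of $Ax^2+By^2=C$ with $|x|,|y|\le H$ is $O_\epsilon\big((|ABC|H)^\epsilon\big)$ for every $\epsilon>0$.

\begin{lemma}\label{lem:count}
Fix an integer $m_0\neq0,1$ and $\epsilon>0$, and let $J_j=k(j,m_0,0,0)$. For all but $O(X^{2/3+\epsilon})$ integers $2\le j\le X$, the only knot $K\in\cK$ with $r(K)=r(J_j)$ is $J_j$ itself.
\end{lemma}

\begin{proof}
All implied constants may depend on $m_0$ and $\epsilon$. Put $u_0=2m_0-1$ and $B=u_0(u_0+1)=2m_0u_0$, and let $N=N(j,u_0,1)$. Completing the square gives
\begin{equation}\label{eq:y}
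BN=y^2+u_0,\qquad y=Bj-u_0.
\end{equation}
Suppose that also $N=N(\ell,u,v)$, and write $\ell=vk$. Then $v>0$, and $v^3k^2u^2=O(X^2)$ by \eqref{eq:size}. Hence
\[ v=O(X^{2/3}),\qquad\min(|k|,|u|)=O(X^{1/2}v^{-3/4}). \]
Summing over $v$, there are $O(X^{2/3})$ possible pairs $(v,u)$ when $|u|\le|k|$, and $O(X^{2/3})$ possible pairs $(v,k)$ when $|k|\le|u|$. It suffices to show that each such pair accounts for $O(X^\epsilon)$ values of $j$ for which the corresponding knot is not $J_j$. All of the integers appearing below are bounded by a fixed power of $X$.

First fix $(v,u)$, and let $A=u(vu+1)\neq0$. Then $AN=x^2+vu$, where $x=A\ell-vu$. Combining this with \eqref{eq:y} gives
\[ Bx^2-Ay^2=uu_0\big(1-v(u_0+1-u)\big). \]
If the right side is nonzero, then the bound for conics applies. If it is zero, then $v=1$ and $u=u_0$, so $A=B$ and $x=\pm y$. This means that either $\ell=j$, or $m_0(\ell+j)=1$. In the latter case $m_0=-1$ and $\ell=-j-1$. Either way the knot is $J_j$, by \eqref{eq:identities}.

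Next fix $(v,k)$. Then $4vN=x^2+4v\ell-\ell^2$, where now $x=2v\ell u+\ell-2v$. Combining this with \eqref{eq:y} gives
\[ Bx^2-4vy^2=2vu_0\big(2-m_0vk(4-k)\big). \]
The integer $k(4-k)$ is $0$, $3$, $4$, or at most $-5$, so it never divides $2$. The right side is therefore nonzero, and the bound for conics applies again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:precise}]
Let $J\in\cK$, and suppose that $\tA_K=\tA_J$. Then $K$ and $J$ avoid the same slopes. By Theorem~\ref{thm:classification}, $J$ avoids exactly one non-integral slope, namely $r(J)$. The unknot and the torus knots avoid infinitely many, so $K$ is not one of these. Theorem~\ref{thm:classification} now says that $K\in\cK$ and $r(K)=r(J)$. There are finitely many such knots by \eqref{eq:N} and \eqref{eq:size}. The last assertion follows from Lemma~\ref{lem:count}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
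For fixed $m$, the slopes of the hyperbolic knots $k(\ell,m,0,0)$ tend to $-\infty$ as $\ell\to\infty$. Theorem~\ref{thm:precise} therefore provides infinitely many distinct hyperbolic knots that are detected.

Mirroring a knot replaces $M$ by $M^{-1}$ in $\tV(K)$. So for the pretzel knot it suffices to consider $J=k(2,-1,0,0)$, which has $r(J)=-37/2$. By Theorem~\ref{thm:precise}, we need only solve $N(\ell,u,v)=37$. By \eqref{eq:size} we have $v>0$ and $v\ell^2u^2\le111$. Since $v$ divides $\ell$, it divides $37$, and so $v=1$. The equation becomes
\[ \ell u(\ell m-1)=18, \]
and $|u|\le5$, so $u=\pm3$. If $u=3$, then $m=2$ and $\ell(2\ell-1)=6$, giving $\ell=2$. If $u=-3$, then $m=-1$ and $\ell(\ell+1)=6$, giving $\ell=2$ or $\ell=-3$. By \eqref{eq:identities}, the three knots $k(2,2,0,0)$, $k(2,-1,0,0)$, and $k(-3,-1,0,0)$ are all equal to $J$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:degree}]
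Let $J=k(\ell,-1,0,0)$ with $\ell\geq2$, and suppose that $\tA_K=\tA_J$ and $\deg\Delta_K=\deg\Delta_J$. Theorem~\ref{thm:precise} gives $K\in\cK$ and $r(K)=r(J)$. Both knots are fibered by Theorem~\ref{thm:lspace}, so they have the same genus. Ni and Zhang proved in \cite[\S6]{nz} that $J$ is determined among the knots in $\cK$ by its genus and its half-integral toroidal slope. Hence $K=J$.
\end{proof}

\end{document}
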